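\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\w}{\omega}
\newcommand{\Te}{\Theta}
\newcommand{\U}{\mathcal U}
\newcommand{\ls}{L_s}
\newcommand{\cat}{{}^\frown}

\title{Strict $o$-boundedness of free objects:\\ a short proof via completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zdomskyy's characterization of the Tychonoff spaces whose
free topological groups and free linear topological spaces are strictly $o$-bounded.
It rests on one lemma: for subsets of a complete uniform space, the existence of a
winning strategy in the uniform Menger game is preserved by maps of several variables
which are merely continuous on that space. This treats noncommutative products,
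linear combinations and finite powers at once, with no computations in the groups.
\end{abstract}

\section*{Introduction}

\subsection*{The free objects}

Answering a question from \cite{HRT}, L.~Zdomskyy \cite{Zd} described the spaces
whose free (abelian) topological group is strictly $o$-bounded. The purpose of this
note is to give a simpler proof of that result, which is the main theorem of \cite{Zd}.
All topological spaces below are Tychonoff, and all uniformities are separated.

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{Keywords and phrases.} Strict $o$-boundedness, Menger game,
free topological group, completion.

\emph{2020 MSC.} Primary: 54D20. Secondary: 22A05, 54E15, 91A44.}}

For a space $X$ we write $F(X)$, $A(X)$, $\ls(X)$ and $L(X)$ for the free objects over $X$
among topological groups, abelian topological groups, linear topological spaces and
locally convex spaces, respectively. Evaluation embeds $X$ into $\IR^{C(X)}$, where
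$C(X)$ is the set of continuous real functions on $X$, and $L_p(X)$ is the linear hull
of $X$ in this product. The identity of $X$ extends to continuous homomorphisms
\begin{equation}\tag{$*$}\label{maps}
F(X)\twoheadrightarrow A(X)\rightarrow L_p(X),\qquad
\ls(X)\twoheadrightarrow L(X)\twoheadrightarrow L_p(X),
\end{equation}
where the two-headed arrows are surjective. The \emph{universal uniformity} $\U(X)$ has
as a base the sets $\{(x,y):d(x,y)<1\}$, where $d$ is a continuous pseudometric on $X$.
It makes every continuous map from $X$ to a uniform space uniformly continuous.

\subsection*{A selection game on uniform spaces and groups}

Let $U$ be an entourage of a uniform space $Y$. A subset of $Y$ is \emph{$U$-bounded} if
it is covered by finitely many balls $U(y)$, $y\in Y$. In round $n\in\w$ of the
\emph{uniform Menger game} on $Y$, player I names an entourage $U_n$ and player II answers
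with a $U_n$-bounded set $B_n$. The space $Y$ is \emph{winning} if II has a strategy
ensuring $Y=\bigcup_{n\in\w}B_n$. This is the game $CB$ of \cite{Zd} for the
multicover consisting of the covers $\{U(y):y\in Y\}$. Nothing changes if I is
restricted to a base of the uniformity.

The \emph{two-sided}, \emph{left} and \emph{Roelcke} uniformities of a topological group
have basic balls $gV\cap Vg$, $gV$ and $VgV$, where $V$ is a neighborhood of the identity.
In \cite{Zd} they correspond to $\lambda_{L\vee R}$, $\lambda_L$ and $\lambda_{L\wedge R}$.
Each is finer than the next, and they coincide on abelian groups. A group is
\emph{strictly $o$-bounded} if it is winning in its left uniformity.

\begin{theorem}[{\cite[Theorem 2]{Zd}}]\label{main}
The following properties of a space $X$ are equivalent:
\begin{itemize}
\item[$(1)$] $F(X)$ is winning in the Roelcke uniformity;
\item[$(2)$] $F(X)$ is strictly $o$-bounded;
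\item[$(3)$] every finite power of $F(X)$ is winning in the product of the two-sided
uniformities;
\item[$(4)$] $A(X)$ is strictly $o$-bounded;
\item[$(5)$] $L_p(X)$ is strictly $o$-bounded;
\item[$(6)$] $L(X)$ is strictly $o$-bounded;
\item[$(7)$] every finite power of $\ls(X)$ is strictly $o$-bounded;
\item[$(8)$] $(X,\U(X))$ is winning.
\end{itemize}
\end{theorem}

\subsection*{The method and related work}

The main difficulty in Theorem~\ref{main} is that neither group multiplication nor
multiplication by scalars need be uniformly continuous. In \cite{Zd} the first is handled
by a double recursion which interleaves auxiliary plays with the choice of conjugates of
neighborhoods (Lemma~25 there), and the second by passing through $A(X\times\IR)$
(Lemma~21). Separate arguments deal with countable unions, $\gamma$-covers, finite
products and the two-sided uniformity. The converse direction uses Pestov's theorem that
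$A(X)$ induces $\U(X)$ on $X$, and a lemma on pseudometrics on Lindel\"of spaces. The
later paper \cite{BRZ}, on the non-game version of the problem, handles multiplication
by a theory of semi-direct products of multicovered spaces.

We use none of these. In a complete space a winning strategy can be expressed through
compact sets and their neighborhoods, and near a compact set ordinary continuity is
enough. This is Lemma~\ref{key}. Conditions $(3)$ and $(7)$ follow from $(8)$ by
substituting words and linear combinations into it. The same lemma gives the converse
direction (Lemma~\ref{weak}), including a step of $(5)\Rightarrow(8)$ which is not
justified in \cite{Zd}; see the final remark.

The idea of passing to compact sets comes from the Menger game on topological spaces.
R.~Telg\'arsky \cite{Te} proved that II wins that game on a regular space exactly when I
wins the compact-open game. The sets $K(s)$ below are uniform analogues of those of
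M.~Scheepers \cite{Sch}, which are combined with trees of positions in \cite{AD};
see also \cite[Theorem~2.11]{AB}. That II can cover each point in almost all rounds is
\cite[Lemma~22]{Zd}. What we add is to run this kind of argument in the completion,
where it replaces all the algebraic and preservation lemmas.

\section*{Proofs}

Apart from the elementary theory of uniform spaces \cite[Chapter~8]{En}, we use two
textbook facts. First, the completion of a topological group in its two-sided uniformity
is a topological group containing it as a subgroup \cite[Section~3.6]{AT}, and likewise
for linear topological spaces \cite[I.1.5]{Sc}. Second, an open set containing a finite
product of compact sets contains a product of their open neighborhoods
(Wallace's theorem, \cite[3.2.10]{En}).

A subspace $X$ of a uniform space $Y$ is winning if and only if II has a strategy
for covering $X$ in the game on $Y$. Indeed, if $V$ is symmetric and $V\circ V\subset U$,
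then each $V$-ball meeting $X$ lies in a $U$-ball centered in $X$. In particular,
subspaces of winning spaces are winning. So are uniformly continuous images: II pulls
the entourages back and pushes the answers forward.

\begin{lemma}\label{key}
Let $X$ be a winning subspace of a complete uniform space $Y$, and let $Z$ be a uniform
space. For $k\ge1$ let $P_k$ be a compact space and $h_k:P_k\times Y^k\to Z$ a continuous
map. Then $\bigcup_{k\ge1}h_k(P_k\times X^k)$ is a winning subspace of $Z$.
In particular, so is $h(X)$ for every continuous $h:Y\to Z$.
\end{lemma}

\begin{proof}
Let $\Te$ be a strategy for covering $X$ in the game on $Y$, so that
$\Te(U_0,\dots,U_m)$ is the answer to the moves $U_0,\dots,U_m$. Closed entourages form a
base, so we may assume that all answers are closed. For a finite, possibly empty,
sequence $s$ of entourages put
\[ K(s)=\bigcap_U\Te(s\cat U), \]
where $U$ runs over all entourages of $Y$. This set is closed and totally bounded, hence
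compact.

\emph{Every open $O\supset K(s)$ contains the intersection of finitely many sets
$\Te(s\cat U)$.} Otherwise $Y\setminus O$ and all the sets $\Te(s\cat U)$ belong to one
ultrafilter. It contains a $U$-ball for every $U$, so it is Cauchy. Its limit lies in
all its closed members, and hence in $K(s)\setminus O$, which is empty.

We now describe a strategy for II on $Z$. During the play II keeps finite sets
$S_0\subset S_1\subset\cdots$ of finite sequences of entourages of $Y$, starting with
$S_0=\{\emptyset\}$. Suppose that I plays an entourage $W_n$ in round $n$. The sets
\[ K_n=\bigcup_{s\in S_n}K(s)\qquad\mbox{and}\qquad\bigcup_{k\le n}h_k(P_k\times K_n^k) \]
are compact. The second one therefore has an open $W_n$-bounded neighborhood $B_n$, and
this is the answer of II. Wallace's theorem gives an open $O_n\supset K_n$ with
\[ h_k(P_k\times O_n^k)\subset B_n\quad\mbox{for all }k\le n. \]
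By the preceding paragraph there is a finite set $E_n$ of entourages of $Y$ with
\[ \bigcap_{U\in E_n}\Te(s\cat U)\subset O_n\quad\mbox{for all }s\in S_n. \]
Put $S_{n+1}=S_n\cup\{s\cat U:s\in S_n,\ U\in E_n\}$.

\emph{Every $x\in X$ lies in all but finitely many $O_n$.} Suppose instead that
$x\notin O_{n_j}$ for $n_0<n_1<\cdots$, and let $s_0=\emptyset$. Given $s_j\in S_{n_j}$,
there is $U_j\in E_{n_j}$ with $x\notin\Te(s_j\cat U_j)$, and $s_{j+1}=s_j\cat U_j$
belongs to $S_{n_{j+1}}$. Thus $\Te$ fails to cover $x$ against the moves
$U_0,U_1,\dots$, a contradiction.

Consequently each point of $h_k(P_k\times X^k)$ lies in $B_n$ for all large $n$.
For the last assertion take one-point spaces $P_k$ and $h_k(p,y_1,\dots,y_k)=h(y_1)$.
\end{proof}

In the next proof, the completeness of $T$ is the classical fact that a discrete space of
size at most continuum is realcompact \cite{GJ}; we include the argument. The replacement
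of a pseudometric by a single function follows \cite[Lemma~16]{Zd}.

\begin{lemma}\label{weak}
If $X$ is a winning subspace of $L_p(X)$, then $(X,\U(X))$ is winning.
\end{lemma}

\begin{proof}
Assume $X\ne\emptyset$ and give $X$ the uniformity induced by $L_p(X)$. It is generated by
the entourages $V_f=\{(x,y):|f(x)-f(y)|<1\}$, $f\in C(X)$. It suffices to find, for each
continuous pseudometric $d$, a function $f\in C(X)$ such that every set on which $f$ is
bounded is covered by finitely many open unit $d$-balls. For then II can answer the
move $\{(x,y):d(x,y)<1\}$ as if it were $V_f$.

Let $D\subset X$ be a maximal set with pairwise $d$-distances at least $1$. We claim that
$D$ is countable. If not, take $T\subset D$ of size $\aleph_1$ and an injection
$j:T\to\IR$. Any $g:T\to\IR$ extends continuously to $X$ by the locally finite sum
$\sum_{t\in T}g(t)\max\{0,1-3d(x,t)\}$. So all real functions on the uniform subspace
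$T$ of $X$ are uniformly continuous, and in particular its topology is discrete.

Moreover, $T$ is complete. Indeed, along a Cauchy filter $\mathcal F$ on $T$ the function
$j$ tends to some $r\in\IR$. The function $1/|j-r|$, defined as $0$ where $j=r$, is bounded
on a member of $\mathcal F$. Together these facts force $j^{-1}(r)\in\mathcal F$, so
$\mathcal F$ contains a singleton and converges.

Now $T$ is winning and complete, and the identity $T\to(T,d)$ is continuous. By
Lemma~\ref{key} the metric space $(T,d)$ is winning. This is impossible, because it is
uncountable and its open unit balls are singletons.

Hence we can write $D=\{x_k:k\in\w\}$, allowing repetitions. The function
\[ \varphi(x)=\sum_{k\in\w}2^{-k}\max\{0,1-d(x,x_k)\} \]
is continuous, and it is positive by the maximality of $D$. Outside the open unit balls
around $x_0,\dots,x_m$ it is at most $2^{-m}$. So $f=1/\varphi$ is as required.
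\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Uniformly continuous images of winning spaces are winning. This gives
$(3)\Rightarrow(2)\Rightarrow(1)$. Continuous homomorphisms are uniformly continuous for
the Roelcke uniformities, so the maps \eqref{maps} give $(1)\Rightarrow(4)$ and
$(7)\Rightarrow(6)\Rightarrow(5)$.

$(4)\Rightarrow(8)$ and $(5)\Rightarrow(8)$. In either case $X$ lies in a winning subspace
of $L_p(X)$, namely the image of $A(X)$ or the whole space. Apply Lemma~\ref{weak}.

$(8)\Rightarrow(3)$ and $(8)\Rightarrow(7)$. Let $G$ be $F(X)$ with the two-sided
uniformity or $\ls(X)$, and let $Y$ be its completion. The inclusion $(X,\U(X))\to Y$ is
uniformly continuous, so $X$ is a winning subspace of $Y$. Define continuous maps
$w_k:Q_k\times Y^k\to Y$ by
\[
\begin{array}{lll}
Q_k=\{-1,0,1\}^k, & w_k(t,y)=y_1^{t_1}\cdots y_k^{t_k} & \mbox{if } G=F(X),\\[4pt]
Q_k=[-k,k]^k, & w_k(t,y)=t_1y_1+\cdots+t_ky_k & \mbox{if } G=\ls(X).
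\end{array}
\]
Given $n\in\IN$, put $Z=Y^n$, $P_k=Q_k^n$ and
\[ h_k(t^{(1)},\dots,t^{(n)},y)=\big(w_k(t^{(1)},y),\dots,w_k(t^{(n)},y)\big). \]
Any $n$ elements of $G$ can be written over one sufficiently long list $y\in X^k$:
concatenate their lists of letters and use zeros in the unused places. Thus
$G^n=\bigcup_{k\ge1}h_k(P_k\times X^k)$, which is winning by Lemma~\ref{key}.
\hfill $\Box$
\medskip

\noindent\textbf{Remark.}
The countability of $D$ in Lemma~\ref{weak} says that $(X,\U(X))$ is $\w$-bounded, that
is, every uniform cover has a countable subcover. This is a hypothesis of
\cite[Lemma~16]{Zd}, and it is not verified there when that lemma is applied to $L_p(X)$.
It cannot be deduced in ZFC from the mere $o$-boundedness of $L_p(X)$, where II sees all
the moves of I in advance.

To see this, assume that $\aleph_1$ is less than the dominating number $\mathfrak d$, and
let $X$ be discrete of size $\aleph_1$. Consider basic neighborhoods
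$U_n=\{v:p_n(v)<1\}$ of zero in $L_p(X)$, where each $p_n$ is the maximum of the moduli of
finitely many linear functionals. There are at most $\aleph_1$ functions
$n\mapsto m\sum_{x\in C}p_n(x)$ with $m\in\IN$ and $C\subset X$ finite, so some
$b\in\w^\w$ exceeds each of them somewhere. Then the sets $\{v:p_n(v)\le b(n)\}$ cover
$L_p(X)$, and the $n$-th of them is covered by finitely many translates of $U_n$. Thus
$L_p(X)$ is $o$-bounded, although $(X,\U(X))$ is not $\w$-bounded.
\hfill $\Box$

\end{document}
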